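\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\tS}{\tilde{\mathfrak{S}}}
\newcommand{\tA}{\tilde{\mathfrak{A}}}
\newcommand{\Pol}{\mathcal{P}}
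\newcommand{\Blo}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sU}{\mathsf{U}}

\begin{document}

\title[Extensions of irreducible spin modules]{{\bf On extensions of irreducible spin modules in RoCK blocks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irreducible modules over the double covers of symmetric and alternating groups can have self-extensions in odd characteristic. We determine these self-extensions, and all their iterations, in RoCK blocks of arbitrary defect. We also express the whole $\Ext$-quiver of such a block in terms of the quivers of classical Schur algebras.
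\end{abstract}

\maketitle

\section{Introduction}\label{SIntro}
Let $\kk$ be an algebraically closed field of characteristic $p>2$, and let $\tS_n$ and $\tA_n$ be double covers of the symmetric and alternating groups. The Kleshchev--Martin conjecture says that irreducible $\kk\Si_n$-modules have no non-trivial self-extensions. It has recently been proved by Boehmler and Marczinzik, see \cite{BSW}. For spin modules the corresponding statement is false, and one is left with the following question.

\vspace{2mm}
\noindent
{\bf Self-extensions Problem for Double Covers.}
{\em Given an irreducible spin module $D$ over $\tS_n$ or $\tA_n$, find $\dim\Ext^1(D,D)$. More generally, describe the modules all of whose composition factors are isomorphic to $D$.}

\vspace{2mm}
We answer the first part for all RoCK blocks, and the second part for all RoCK blocks with $p>3$. There is no restriction on the defect. Every spin block is derived equivalent to a RoCK block \cite{BK2,ELV}, but the answer is not a derived invariant, see Remark~\ref{RSL}, and we do not solve the problem for the other blocks.

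Let $\Blo$ be the spin block of $\tS_n$ with $\bar p$-core $\rho$ and weight $d>0$. Its even part $\Blo_\ev$ is a block of $\tA_n$. Writing $h(\rho)$ for the number of non-zero parts of $\rho$, we put
$$
(B,B'):=\begin{cases}(\Blo,\Blo_\ev)&\text{if $|\rho|-h(\rho)+d$ is even,}\\ (\Blo_\ev,\Blo)&\text{otherwise.}\end{cases}
$$
Let $\ell:=(p-1)/2$. If $d=1$ then $B$ is a Brauer tree algebra. The tree is a line with $\ell$ edges and an exceptional vertex of multiplicity $2$ at one end, see \cite{Mu,KL}. This gives:

\begin{Proposition}\label{PWt1}
If $d=1$ then exactly one irreducible $B$-module $D$ has $\Ext^1_B(D,D)\neq0$, and this space is $1$-dimensional.
\end{Proposition}

For the rest of the introduction, $\Blo$ is a RoCK block in the sense of Kleshchev and Livesey \cite{KL}. In the abelian defect case $d<p$, they show that $B$ is Morita equivalent to a wreath superproduct of a Brauer tree algebra with $\Si_d$. The quiver can then be found by Clifford theory, as is done for ordinary wreath products in \cite{CT1}. This method breaks down for $d\geq p$, and we know of no earlier description of the quiver in that case.

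For arbitrary $d$, Kleshchev \cite{K2} proved that $B$ is Morita equivalent to a generalized Schur algebra. We use this equivalence to label the irreducible $B$-modules $D^\bla$ by the $\ell$-multipartitions $\bla=(\la^{(0)},\dots,\la^{(\ell-1)})$ of $d$. Normal and good nodes are understood as in the branching rules for general linear groups, see \S\ref{SSNodes}, and $\nor(\la)$ is the total number of normal nodes of a partition $\la$.

\begin{MainTheorem}\label{TA}
We have $\dim\Ext^1_B(D^\bla,D^\bla)=\nor(\la^{(0)})$. This number is zero if and only if all parts of $\la^{(0)}$ are divisible by $p$. Its maximum over all $\bla$ lies between $\lfloor\sqrt{d/p}\rfloor$ and $\sqrt{2d}$.
\end{MainTheorem}

In particular, for each odd $p$, the self-extension spaces of irreducible spin modules have unbounded dimension.

To describe the remaining arrows of the quiver, we call two distinct partitions {\em adjacent} if they yield the same partition upon removing a good node from each, or if both arise from the same partition by removing a good node. Let $L(\la)$ be the irreducible object with highest weight $\la$ in the category $\Pol$ of strict polynomial functors. Extensions in $\Pol$ are the same as extensions over classical Schur algebras.

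\begin{MainTheorem}\label{TB}
Let $\bla\neq\bmu$. Then $\Ext^1_B(D^\bla,D^\bmu)=0$ except in the following cases.
\begin{enumerate}
\item[{\rm (i)}] $\bla$ and $\bmu$ differ only in the component $s$, and $\la^{(s)},\mu^{(s)}$ have the same residue content. Then $\Ext^1_B(D^\bla,D^\bmu)\cong\Ext^1_\Pol(L(\la^{(s)}),L(\mu^{(s)}))$.
\item[{\rm (ii)}] $\bla$ and $\bmu$ differ only in the component $0$, and $\la^{(0)},\mu^{(0)}$ are adjacent. Then $\Ext^1_B(D^\bla,D^\bmu)\cong\kk$.
\item[{\rm (iii)}] $\bla$ and $\bmu$ differ only in two components $s,t$ with $|s-t|=1$, the partition $\mu^{(s)}$ is $\la^{(s)}$ with a good node removed, and $\la^{(t)}$ is $\mu^{(t)}$ with a good node removed. Then $\Ext^1_B(D^\bla,D^\bmu)\cong\kk$.
\end{enumerate}
\end{MainTheorem}

The spaces $\Ext^1_\Pol$ in (i) are not known in general, and (i) shows that they cannot be avoided. Theorems~\ref{TA} and~\ref{TB} are proved in Section~\ref{SRoCK}, where we also find the quiver of $B'$, see Corollary~\ref{CBPrime}.

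The proof begins with a reduction to the degree $0$ and degree $1$ parts of the generalized Schur algebra. This step is due to Geranios, Kleshchev and Morotti \cite[\S3]{GKM}, who carried it out for RoCK blocks of $\Si_n$ and obtained a necessary condition for the degree $1$ part to contribute. We compute the contribution exactly, which also completes the description of the quiver for $\Si_n$, see Remark~\ref{RSym}.

Iterated self-extensions are treated in Section~\ref{SExterior}:

\begin{MainTheorem}\label{TC}
Let $p>3$ and $m:=\nor(\la^{(0)})$. The category of finite dimensional $B$-modules with all composition factors isomorphic to $D^\bla$ is equivalent to the category of finite dimensional modules over the exterior algebra $\bigwedge(\kk^m)$.
\end{MainTheorem}

So the largest quotient of the projective cover of $D^\bla$ which involves only $D^\bla$ has length $2^m$ and Loewy length $m+1$. The case $p=3$ has to be excluded, since for $p=3$ and $d=1$ the basic algebra of $B$ is $\kk[u]/(u^3)$.

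The numbers in Theorem~\ref{TA} and Theorem~\ref{TB}(ii) come from a result on general linear groups, proved in Section~\ref{STrans}. For $M\in\Pol$, let $EM$ be the first level of its restriction, that is, $(EM)(V)$ is the part of $M(V\oplus\kk)$ which has degree $1$ in $\kk$.

\begin{MainTheorem}\label{TD}
For partitions $\la,\mu$ of $d$, we have
$$
\dim\Hom_\Pol(EL(\la),EL(\mu))=
\begin{cases}
\nor(\la)&\text{if $\la=\mu$,}\\
1&\text{if $\la$ and $\mu$ are adjacent,}\\
0&\text{otherwise.}
\end{cases}
$$
\end{MainTheorem}

The case $\la=\mu$ belongs to the known modular branching rules, see Lemma~\ref{LBranch}. The point of the theorem is the comparison of translation functors with different residues.

\section{Preliminaries}\label{SPrel}
All modules over $\kk$-algebras are finite dimensional. Morphisms of supermodules are even, and $\Pi$ is the parity change functor.

\subsection{Generalities on extensions}

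\begin{Lemma}\label{LExt}
Let $T=\bigoplus_{r\geq0}T^r$ be a finite dimensional graded $\kk$-algebra with $T^r=T^1T^{r-1}$ for all $r\geq2$. Let $X,Y$ be $T^0$-modules, inflated to $T$. Then
$$
\Ext^1_T(X,Y)\cong\Ext^1_{T^0}(X,Y)\oplus\Hom_{T^0}(T^1\otimes_{T^0}X,Y).
$$
Regard $T$ as a superalgebra by reducing degrees modulo $2$, and $X,Y$ as purely even supermodules. Then the first summand classifies supermodule extensions of $X$ by $Y$, and the second classifies those of $X$ by $\Pi Y$.
\end{Lemma}

\begin{proof}
The space $\Ext^1_T(X,Y)$ consists of derivations $T\to\Hom_\kk(X,Y)$ modulo inner ones. The ideal $T^{>0}$ annihilates the target on both sides, so every derivation vanishes on $T^{>0}T^{>0}=T^{\geq2}$. A linear map vanishing on $T^{\geq2}$ is a derivation precisely when it restricts to a derivation on $T^0$ and to a $T^0$-bimodule homomorphism on $T^1$. Inner derivations vanish on $T^1$, and the isomorphism follows.

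Supermodule extensions correspond to even derivations. These vanish on $T^1$ if the target is $\Hom_\kk(X,Y)$, and on $T^0$ if it is $\Hom_\kk(X,\Pi Y)$.
\end{proof}

\subsection{Normal and good nodes}\label{SSNodes}
Let $I:=\Z/p\Z$. The node in row $r$ and column $c$ has residue $c-r\in I$. If a partition $\la$ has $c_i$ nodes of residue $i$, its {\em residue content} is the formal sum $\cont(\la):=\sum_{i\in I}c_i\al_i$.

Fix $i\in I$. List the removable and addable nodes of $\la$ of residue $i$ from top to bottom, writing $-$ for a removable node and $+$ for an addable one. Cancel neighbouring pairs $-+$ for as long as possible. The surviving removable nodes are {\em $i$-normal}, and the surviving addable nodes are {\em $i$-conormal}. Their numbers are $\eps_i(\la)$ and $\ph_i(\la)$, so that $\nor(\la)=\sum_i\eps_i(\la)$. This convention is the transpose of the one used for $p$-regular partitions.

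The highest $i$-normal node is {\em $i$-good}, and removing it gives $\te_i\la$. Adding the lowest $i$-conormal node gives $\tf_i\la$. An equality involving $\te_i\la$ or $\tf_i\la$ includes the assertion that this partition exists. We have $\te_i\la=\mu$ if and only if $\tf_i\mu=\la$, and then $\eps_i(\mu)=\eps_i(\la)-1$. We also have the standard formula
\begin{equation}\label{EWt}
\ph_i(\la)-\eps_i(\la)=\delta_{i,0}-2c_i+c_{i-1}+c_{i+1}.
\end{equation}

\begin{Lemma}\label{LNor}
Let $d,m\in\Z_{>0}$ and let $\la$ be a partition.
\begin{enumerate}
\item[{\rm (i)}] $\nor(\la)=0$ if and only if all parts of $\la$ are divisible by $p$.
\item[{\rm (ii)}] $\nor(\la)\leq\sqrt{2|\la|}$.
\item[{\rm (iii)}] If $d\geq pm^2$ then some partition of $d$ has at least $m$ normal nodes.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Row $t$ has a removable node exactly when row $t+1$ has an addable node. If $p$ divides $\la_t$ and $\la_{t+1}$, these two nodes both have residue $-t$ and cancel. This proves the `if' part. Otherwise, let $r$ be maximal with $p\nmid\la_r$. Then $(r,\la_r)$ is removable and its residue is not $-r$. The addable node in row $r+1$ has residue $-r$, and all lower addable nodes cancel as just explained. So $(r,\la_r)$ is normal.

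(ii) A partition with $k$ removable nodes has size at least $k(k+1)/2$.

(iii) Let $\kappa_r:=1+(m-r)(p-1)$ for $1\leq r\leq m$. The $m$ removable nodes of $\kappa$ have residue $1-m$, while its addable nodes have residues $2-m$ and $-m$. So $\nor(\kappa)=m$. Now
$$
|\kappa|+\kappa_1+1=(m+2)\big(1+(p-1)(m-1)/2\big)\leq pm^2\leq d,
$$
so we can place a row of length $d-|\kappa|>\kappa_1$ on top of $\kappa$. The $m$ nodes stay normal, because normality of a node does not depend on the rows above it.
\end{proof}

\subsection{Polynomial functors}
Let $\Pol=\bigoplus_{d\geq0}\Pol_d$ be the category of strict polynomial functors over $\kk$ with finite dimensional values. For $N\geq d$, evaluation at $\kk^N$ is an equivalence from $\Pol_d$ to the category of modules over the Schur algebra $S(N,d)$, see \cite[Theorem 3.2]{FS}. These are the polynomial $GL_N$-modules of degree $d$. We use the same notation for corresponding objects. The irreducible objects of $\Pol_d$ are the $L(\la)$ with $|\la|=d$, and by \cite[II.2.12]{J},
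\begin{equation}\label{ENoSelf}
\Ext^1_\Pol(L(\la),L(\la))=0.
\end{equation}

\subsection{Translation functors}\label{SSTrans}
Besides the functor $E$ of Section~\ref{SIntro}, we have the functor $F$ given by $(FM)(V):=M(V)\otimes V$. Let $\xi_{q,r}$ be the matrix units in $\End_\kk(V)$. The Casimir tensor $\sum_{q,r}\xi_{q,r}\otimes\xi_{r,q}$ defines an endomorphism $x$ of $F$. The following facts are part of the categorical $\widehat{\mathfrak{sl}}_p$-action on $\Pol$, see \cite{HTY} and \cite[\S7.5]{CR}.

\begin{Lemma}\label{LCat}
The functors $E$ and $F$ are exact and biadjoint. Denote by $x$ also the endomorphism of $E$ obtained by adjunction, and let $E_i,F_i$ be the generalized $i$-eigenspaces of $x$. Then:
\begin{enumerate}
\item[{\rm (i)}] $E=\bigoplus_{i\in I}E_i$, $F=\bigoplus_{i\in I}F_i$, and $E_i,F_i$ are biadjoint;
\item[{\rm (ii)}] $E_iF_j\cong F_jE_i$ for $i\neq j$;
\item[{\rm (iii)}] $\Pol$ is a direct sum of subcategories indexed by residue contents, with $L(\la)$ in the summand indexed by $\cont(\la)$. The functor $E_i$ subtracts $\al_i$ from the content, and $F_i$ adds $\al_i$.
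\end{enumerate}
\end{Lemma}

Next we state the modular branching rules of Kleshchev and Brundan \cite{K1,B,BK1}, in the form given in \cite[Proposition 5.20]{CR}.

\begin{Lemma}\label{LBranch}
We have $\eps_i(\la)=\max\{r\mid E_i^rL(\la)\neq0\}$. If $m:=\eps_i(\la)>0$ then:
\begin{enumerate}
\item[{\rm (i)}] the head and the socle of $E_iL(\la)$ are isomorphic to $L(\te_i\la)$;
\item[{\rm (ii)}] $[E_iL(\la):L(\te_i\la)]=m$, and any other composition factor $L(\kappa)$ has $\eps_i(\kappa)\leq m-2$;
\item[{\rm (iii)}] $\End_\Pol(E_iL(\la))$ is generated by $x$, with minimal polynomial $(x-i)^m$.
\end{enumerate}
The same statements hold with $F_i,\tf_i,\ph_i$ in place of $E_i,\te_i,\eps_i$.
\end{Lemma}

Let $f$ be a polynomial in one variable, and let $x_1,\dots,x_d\in\kk\Si_d$ be the Jucys--Murphy elements. The central element $f(x_1)+\dots+f(x_d)$ acts on $(\kk^N)^{\otimes d}$ as a central element of $S(N,d)$. So it defines an endomorphism $z_f$ of the identity functor of $\Pol_d$. For every $M\in\Pol_d$ we have
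\begin{equation}\label{ECentre}
z_f(FM)=F(z_f(M))+f(x),\qquad z_f(EM)=E(z_f(M))-f(x).
\end{equation}
Indeed, the first identity is clear if $M$ is the $d$th tensor power, since $x$ then acts as $x_{d+1}$. It follows for all $M$, because every object of $\Pol_d$ is a subquotient of a direct sum of copies of the tensor power. The second identity is obtained from the first by adjunction.

\section{Translation functors}\label{STrans}

\subsection{Homomorphisms from $E_iL(\la)$ to $E_jL(\mu)$}
In this subsection we prove Theorem~\ref{TD}.

\begin{Lemma}\label{LMono}
Let $i\neq j$. If $\te_j\mu$ exists then $\eps_i(\mu)\leq\eps_i(\te_j\mu)$. If $\tf_j\la$ exists then $\ph_i(\la)\leq\ph_i(\tf_j\la)$.
\end{Lemma}

\begin{proof}
If $E_i^r$ kills $L(\te_j\mu)$, then by Lemma~\ref{LCat}(ii) it kills $F_jL(\te_j\mu)$, and hence its quotient $L(\mu)$. The second claim is proved in the same way, using that $L(\la)$ is a quotient of $E_jL(\tf_j\la)$.
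\end{proof}

\begin{Lemma}\label{LOne}
Let $i\neq j$.
\begin{enumerate}
\item[{\rm (i)}] If $\te_i\la=\te_j\mu$ then $\dim\Hom_\Pol(E_iL(\la),E_jL(\mu))=1$.
\item[{\rm (ii)}] If $\tf_j\la=\tf_i\mu$ then $\dim\Hom_\Pol(F_jL(\la),F_iL(\mu))=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Put $X:=E_iL(\la)$, $Y:=E_jL(\mu)$, $K:=L(\te_i\la)$ and $m:=\eps_i(\la)$. As $K$ is both the head of $X$ and the socle of $Y$, there is a non-zero map $X\to Y$.

Let $y:=x-i\in\End_\Pol(X)$. By Lemma~\ref{LBranch}, the chain $X\supset yX\supset\dots\supset y^mX=0$ is strictly decreasing, its non-zero terms have head $K$, and $[X:K]=m$. Hence $[X/yX:K]=1$.

Since $i\neq j$, there is a polynomial $f$ such that $f(x)$ acts as $y$ on $X$ and as $0$ on $Y$. The element $z_f$ acts on $L(\la)$ and $L(\mu)$ by scalars $c$ and $c'$. By (\ref{ECentre}), any $\psi:X\to Y$ satisfies $\psi\circ(c-y)=c'\psi$. If $\psi\neq0$, nilpotence of $y$ forces $c=c'$, and so $\psi\circ y=0$. Thus every $\psi$ factors through $X/yX$. As $Y$ has simple socle $K$, we get $\dim\Hom_\Pol(X,Y)\leq[X/yX:K]=1$.

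(ii) The same argument applies, with the first identity in (\ref{ECentre}) and the version of Lemma~\ref{LBranch} for $F$.
\end{proof}

\begin{Proposition}\label{PDiff}
Let $i\neq j$. The space $H:=\Hom_\Pol(E_iL(\la),E_jL(\mu))$ is $1$-dimensional if $\te_i\la=\te_j\mu$ or $\tf_j\la=\tf_i\mu$, and is zero otherwise.
\end{Proposition}

\begin{proof}
By Lemma~\ref{LCat},
\begin{align*}
H&\cong\Hom_\Pol(F_jE_iL(\la),L(\mu))\cong\Hom_\Pol(E_iF_jL(\la),L(\mu))\\
&\cong\Hom_\Pol(F_jL(\la),F_iL(\mu)).
\end{align*}
So Lemma~\ref{LOne} gives the first claim.

Suppose that $H\neq0$ but neither equality holds. The image of a non-zero map $E_iL(\la)\to E_jL(\mu)$ contains $L(\te_j\mu)$, which is therefore a composition factor of $E_iL(\la)$. The image of a non-zero map $F_jL(\la)\to F_iL(\mu)$ has head $L(\tf_j\la)$, which is therefore a composition factor of $F_iL(\mu)$. Lemmas~\ref{LMono} and~\ref{LBranch}(ii) now yield
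$$
\eps_i(\mu)\leq\eps_i(\te_j\mu)\leq\eps_i(\la)-2,\qquad
\ph_i(\la)\leq\ph_i(\tf_j\la)\leq\ph_i(\mu)-2.
$$
Consequently
$$
\big(\ph_i(\mu)-\eps_i(\mu)\big)-\big(\ph_i(\la)-\eps_i(\la)\big)\geq4.
$$
But $\cont(\mu)=\cont(\la)-\al_i+\al_j$ by Lemma~\ref{LCat}(iii). Since $p>2$, formula (\ref{EWt}) shows that the left hand side is at most $3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
The space in question is the direct sum of the spaces $H_{i,j}:=\Hom_\Pol(E_iL(\la),E_jL(\mu))$. If $H_{i,j}\neq0$ then
\begin{equation}\label{ECont}
\cont(\la)-\cont(\mu)=\al_i-\al_j.
\end{equation}
For $\la=\mu$ this forces $i=j$, and $\dim H_{i,i}=\eps_i(\la)$ by Lemma~\ref{LBranch}(iii).

Let $\la\neq\mu$. If $H_{i,i}\neq0$, then $L(\te_i\la)$ occurs in $E_iL(\mu)$ and $L(\te_i\mu)$ occurs in $E_iL(\la)$. As $\te_i\la\neq\te_i\mu$, Lemma~\ref{LBranch}(ii) gives both $\eps_i(\la)<\eps_i(\mu)$ and $\eps_i(\mu)<\eps_i(\la)$. So $H_{i,i}=0$ for all $i$. At most one pair $i\neq j$ satisfies (\ref{ECont}). Finally, $\la$ and $\mu$ are adjacent exactly when $\te_i\la=\te_j\mu$ or $\tf_j\la=\tf_i\mu$ for some $i\neq j$. Now apply Proposition~\ref{PDiff}.
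\end{proof}

\begin{Example}
Let $p=3$, $\la=(3,1)$ and $\mu=(2,1,1)$. Each has a single good node, and $\te_2\la=(2,1)\neq(1^3)=\te_1\mu$. Nevertheless $\la$ and $\mu$ are adjacent, because $\tf_1\la=(3,1,1)=\tf_2\mu$.
\end{Example}

\subsection{Equivariant families of operators}\label{SSFam}
The results of this subsection are needed only for Theorem~\ref{TC}. Let $V=\kk^N$ with $N>|\la|$, and let $L$ be the $GL_N$-module $L(\la)$, with highest weight vector $v$. By an {\em equivariant family} we mean a $GL_N$-homomorphism $\phi:\End_\kk(V)\to\End_\kk(L)$.

\begin{Lemma}\label{LDiag}
If $\phi$ is an equivariant family and $\phi(Y)v=0$ for all diagonal matrices $Y$, then $\phi=0$.
\end{Lemma}

\begin{proof}
Let $0\neq v^*\in L^*$ have weight $-\la$. The homomorphism
$$
L^*\otimes L\to\End_\kk(V)^*,\qquad w^*\otimes w\mapsto\big(Y\mapsto w^*(\phi(Y)w)\big)
$$
kills $v^*\otimes v$, by the hypothesis and because $\phi(\xi_{q,r})$ shifts weights for $q\neq r$. The lower unitriangular group fixes $v^*$, and the orbit of $v$ under this group spans $L$. So the kernel contains $v^*\otimes L$, and hence $gv^*\otimes L$ for all $g\in GL_N$. These subspaces span $L^*\otimes L$.
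\end{proof}

The next lemma is a form of the commutativity of transfer matrices for the Yangian of $\mathfrak{gl}_N$, cf.\ \cite[\S1.14]{Mo}. We give a direct proof in characteristic $p$.

\begin{Lemma}\label{LComm}
If $\phi,\psi$ are equivariant families, then $\phi(Y)\psi(Y)=\psi(Y)\phi(Y)$ for all $Y\in\End_\kk(V)$.
\end{Lemma}

\begin{proof}
Every equivariant family is a partial trace $Y\mapsto\tr_V((1\otimes Y)h)$ for some $h\in\End_{GL_N}(L\otimes V)$. As $N>|\la|$, this endomorphism algebra is $\End_\Pol(FL(\la))$, which is generated by $x$ by Lemmas~\ref{LCat} and~\ref{LBranch}. So $\phi$ and $\psi$ correspond to $f(x)$ and $g(x)$ for some polynomials $f,g$.

On $L\otimes V\otimes V$, let $\sigma$ be the flip of the two copies of $V$, and let $\Omega_k$ be the Casimir tensor acting on $L$ and the $k$th copy of $V$. Then $\Omega_2=\sigma\Omega_1\sigma$, and
\begin{equation}\label{ETrace}
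[\phi(Y),\psi(Y)]=\tr_{V\otimes V}\big((1\otimes Y\otimes Y)\,[f(\Omega_1),g(\Omega_2)]\big).
\end{equation}
Put $y_1:=\Omega_1$ and $y_2:=\Omega_2+\sigma$. These commute, as $y_2$ is the Casimir tensor for $L\otimes V$ and the last copy of $V$. Moreover $\sigma y_1=y_2\sigma-1$. By induction on the degree,
$$
\sigma f(y_1)=f(y_2)\sigma-\partial f,
$$
where $\partial f$ is the polynomial $(f(y_1)-f(y_2))/(y_1-y_2)$. Therefore $g(\Omega_2)=g(y_2)-(\partial g)\sigma$, and
$$
[f(\Omega_1),g(\Omega_2)]=-(\partial g)\,[f(y_1),\sigma]=-(\partial f)(\partial g)\big((y_1-y_2)\sigma+1\big).
$$
So the right hand side of (\ref{ETrace}) is symmetric in $f,g$, while the left hand side is antisymmetric. As $p>2$, both vanish.
\end{proof}

\section{Extensions for RoCK blocks}\label{SRoCK}

\subsection{Notation}\label{SSNot}
Let $Q$ be a finite quiver with vertex set $J$. Let $A=A^0\oplus A^1\oplus A^2$ be a quotient of the path algebra $\Z Q$, graded by path length. We assume that the vertex idempotents $e_s$ form a $\Z$-basis of $A^0$, the arrows form a $\Z$-basis of $A^1$, and some paths of length two form a $\Z$-basis of $A^2$. An arrow $a$ from $s$ to $t$ satisfies $a=e_tae_s$. We make $A$ a superalgebra with $A_\od=A^1$.

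The main example is the {\em Brauer tree superalgebra} $\sA_\ell$. Here $J=\{0,\dots,\ell-1\}$, there is a loop $u$ at $0$, and there is an arrow $a_{t,s}$ from $s$ to $t$ whenever $|s-t|=1$. The relations kill all paths of length at least three and all non-closed paths of length two, and identify the closed paths of length two at each vertex. In particular,
\begin{equation}\label{EU2}
u^2=a_{0,1}a_{1,0}\qquad\text{if $\ell\geq2$.}
\end{equation}

\subsection{Generalized Schur algebras}
Fix $N>d\geq1$. The matrix superalgebra $M:=M_N(A)=M^0\oplus M^1\oplus M^2$ has a basis consisting of the elements $\xi_{q,r}b$, with $b$ in the basis of $A$. The group $\Si_d$ acts on the superalgebra $M^{\otimes d}$ by signed place permutations, and $\Gamma^dM$ denotes the algebra of invariants. For $\eta\in\Gamma^cM$ and $\eta'\in\Gamma^{c'}M$, let $\eta*\eta'\in\Gamma^{c+c'}M$ be the sum of all signed shuffles of $\eta\otimes\eta'$. This product is associative and supercommutative.

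The {\em generalized Schur algebra} $T^A(N,d)_\Z$ of \cite{EK1,KM} is the subalgebra of $\Gamma^dM$ spanned by the elements
\begin{equation}\label{EBasis}
y_1*\dots*y_k*\gamma\qquad(0\leq k\leq d),
\end{equation}
where $y_1,\dots,y_k$ are basis elements of $M^1\oplus M^2$, and $\gamma\in\Gamma^{d-k}M^0$ is the orbit sum of a tensor product of basis elements of $M^0$. We get a basis by taking each multiset $\{y_1,\dots,y_k\}$ without repeated odd elements once. Let $T:=\kk\otimes_\Z T^A(N,d)_\Z$. It inherits a grading from $A$, and its degree zero part is
$$
S_d:=T^0=\kk\otimes_\Z\Gamma^dM^0\cong\bigoplus_{\sum_sd_s=d}\ \bigotimes_{s\in J}S(N,d_s).
$$
So the irreducible $T$-modules are the inflations of the $S_d$-modules $L(\bla):=\boxtimes_{s\in J}L(\la^{(s)})$, where $\bla$ runs over the $J$-multipartitions of $d$.

The group $G:=GL_N^J$ acts on $S_d$-modules through the elements $g^{\otimes d}\in S_d$, and these elements span $S_d$. The weights are the functions $\al:J\times\{1,\dots,N\}\to\Z_{\geq0}$ with sum $d$. The corresponding weight idempotent $1_\al$ is the $*$-product of the elements $(\xi_{r,r}e_s)^{\otimes\al(s,r)}$.

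For zigzag algebras, the last assertion of the following lemma is proved in \cite[\S3]{GKM}, using \cite[Theorem 7.4]{EK1}.

\begin{Lemma}\label{LGen}
Let $\eta$ be a basis element of $T^A(N,d-1)_\Z$, and let $\al$ be the weight with $1_\al\eta=\eta$. Choose $z\in\{1,\dots,N\}$ with $\al(s,z)=0$ for all $s\in J$. Then, for all $q,r$ and all homogeneous $b,b'\in A$,
\begin{equation}\label{EFactor}
(\xi_{q,z}b*1_\al)(\xi_{z,r}b'*\eta)=\xi_{q,r}bb'*\eta.
\end{equation}
Consequently $T^k=T^1T^{k-1}$ for all $k\geq2$.
\end{Lemma}

\begin{proof}
Such a $z$ exists since $N>d-1$. Each factor on the left of (\ref{EFactor}) is a sum of $d$ terms, indexed by the position of the distinguished tensor factor. The product of two terms with different positions is zero, since every tensor factor occurring in $1_\al$ annihilates $\xi_{z,r}b'$ from the left. The products with equal positions add up to the right hand side.

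Any basis element of positive degree has the form $\xi_{q,r}bb'*\eta$, where $b$ is an arrow and $b'$ is an arrow or a vertex idempotent. This gives the last assertion.
\end{proof}

For $s\in J$, let $F^{[s]}$ and $E^{[s]}$ be the biadjoint functors between $S_{d-1}$-modules and $S_d$-modules obtained by applying $F$ and $E$ in the component $s$.

\begin{Lemma}\label{LT1}
For $S_d$-modules $X,Y$, we have
$$
\Hom_{S_d}(T^1\otimes_{S_d}X,Y)\cong\bigoplus_{a:s\to t}\Hom_{S_{d-1}}(E^{[s]}X,E^{[t]}Y),
$$
where the sum is over the arrows of $Q$.
\end{Lemma}

\begin{proof}
Consider the projection of $M^{\otimes d}$ onto $M^1\otimes(M^0)^{\otimes(d-1)}$. It is a homomorphism of $\Gamma^dM^0$-bimodules, and it sends $y*\gamma$ to $y\otimes\gamma$ for $y\in M^1$ and $\gamma\in\Gamma^{d-1}M^0$. Hence $T^1\cong M^1\otimes_\Z S_{d-1}$, where $S_d$ acts on both sides through the inclusion $\Gamma^dM^0\subseteq M^0\otimes\Gamma^{d-1}M^0$.

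Let $V_s$ be the natural module of the $s$th factor of $G$. An arrow from $s$ to $t$ contributes the summand $V_t\otimes V_s^*$ to $\kk\otimes_\Z M^1$. Therefore
$$
T^1\cong\bigoplus_{a:s\to t}P_t\otimes_{S_{d-1}}P_s^\vee,\qquad P_t:=V_t\otimes S_{d-1},\quad P_s^\vee:=V_s^*\otimes S_{d-1}.
$$
Tensoring with the $(S_d,S_{d-1})$-bimodule $P_s$ is the functor $F^{[s]}$. This bimodule is free over $S_{d-1}$, with dual $P_s^\vee$. So tensoring with $P_s^\vee$ is left adjoint to $F^{[s]}$, and is thus isomorphic to $E^{[s]}$. We obtain $T^1\otimes_{S_d}X\cong\bigoplus_{a:s\to t}F^{[t]}E^{[s]}X$, and the lemma follows by adjunction.
\end{proof}

\subsection{Extensions of irreducible modules over generalized Schur algebras}
By Lemmas~\ref{LExt} and~\ref{LGen}, we have
\begin{equation}\label{ESum}
\dim\Ext^1_T(L(\bla),L(\bmu))=e_0(\bla,\bmu)+e_1(\bla,\bmu),
\end{equation}
where
\begin{align*}
e_0(\bla,\bmu)&:=\dim\Ext^1_{S_d}(L(\bla),L(\bmu)),\\
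e_1(\bla,\bmu)&:=\dim\Hom_{S_d}(T^1\otimes_{S_d}L(\bla),L(\bmu)).
\end{align*}
Let $n_{t,s}$ be the number of arrows of $Q$ from $s$ to $t$.

\begin{Theorem}\label{TExtT}
The numbers $e_0(\bla,\bmu)$ and $e_1(\bla,\bmu)$ are zero except as follows.
\begin{enumerate}
\item[{\rm (i)}] If $\bla=\bmu$ then $e_1(\bla,\bla)=\sum_{s\in J}n_{s,s}\nor(\la^{(s)})$.
\item[{\rm (ii)}] If $\bla,\bmu$ differ exactly in the component $s$ and $\cont(\la^{(s)})=\cont(\mu^{(s)})$, then $e_0(\bla,\bmu)=\dim\Ext^1_\Pol(L(\la^{(s)}),L(\mu^{(s)}))$.
\item[{\rm (iii)}] If $\bla,\bmu$ differ exactly in the component $s$ and $\la^{(s)},\mu^{(s)}$ are adjacent, then $e_1(\bla,\bmu)=n_{s,s}$.
\item[{\rm (iv)}] If $\bla,\bmu$ differ exactly in the components $s\neq t$, with $\mu^{(s)}=\te_i\la^{(s)}$ and $\la^{(t)}=\te_j\mu^{(t)}$ for some $i,j\in I$, then $e_1(\bla,\bmu)=n_{t,s}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
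The claims on $e_0$ follow from the K\"unneth formula, (\ref{ENoSelf}) and Lemma~\ref{LCat}(iii). For $e_1$ we use Lemma~\ref{LT1}.

A loop at $s$ contributes zero unless $\bla$ and $\bmu$ agree outside the component $s$. If they do, it contributes $\Hom_\Pol(EL(\la^{(s)}),EL(\mu^{(s)}))$, which is given by Theorem~\ref{TD}.

An arrow from $s$ to $t\neq s$ contributes zero unless $\bla$ and $\bmu$ agree outside the components $s,t$. If they do, it contributes
$$
\Hom_\Pol(EL(\la^{(s)}),L(\mu^{(s)}))\otimes\Hom_\Pol(L(\la^{(t)}),EL(\mu^{(t)})).
$$
By Lemma~\ref{LBranch}(i), this is $1$-dimensional under the conditions in (iv), and zero otherwise.
\end{proof}

\subsection{RoCK blocks}
We now take $A=\sA_\ell$. Let $\mathcal C_1$ be the superalgebra generated by one odd element $c$ with $c^2=1$.

\begin{Theorem}\label{TMor}{\rm\cite[Theorem A]{K2}}
Let $\Blo$ be a RoCK spin block with $\bar p$-core $\rho$ and weight $d$. Then $\Blo$ is Morita superequivalent to $T$ if $|\rho|-h(\rho)+d$ is even, and to $T\otimes\mathcal C_1$ otherwise. In the second case, $\Blo_\ev$ is Morita equivalent to $T$.
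\end{Theorem}

The theorem is stated in \cite{K2} for $N=d$. As noted in \cite[\S1.1]{K2}, all $N\geq d$ give Morita superequivalent superalgebras. In both cases $B$ is Morita equivalent to $T$, and we define $D^\bla$ to be the $B$-module corresponding to $L(\bla)$.

\begin{proof}[Proof of Theorems~\ref{TA} and~\ref{TB}]
For $\sA_\ell$ we have $n_{0,0}=1$ and $n_{t,s}=1$ if $|s-t|=1$, while all other $n_{t,s}$ vanish. So the formulas for $\Ext^1_B$ follow from (\ref{ESum}) and Theorem~\ref{TExtT}. The remaining claims of Theorem~\ref{TA} come from Lemma~\ref{LNor}.
\end{proof}

\begin{Corollary}\label{CBPrime}
The irreducible $B'$-modules can be labelled $D^\bla_+,D^\bla_-$ so that
$$
\dim\Ext^1_{B'}(D^\bla_\pm,D^\bmu_\pm)=e_0(\bla,\bmu),\qquad
\dim\Ext^1_{B'}(D^\bla_\pm,D^\bmu_\mp)=e_1(\bla,\bmu).
$$
\end{Corollary}

\begin{proof}
The category of $B'$-modules is equivalent to the category of $T$-supermodules. In the first case of Theorem~\ref{TMor} this holds because $\Blo$ contains an odd unit, so that $\Blo_\ev$-modules are equivalent to $\Blo$-supermodules. In the second case it holds because a module over $T\otimes\mathcal C_1$ is a $T$-supermodule, with the grading given by the eigenspaces of $c$. Let $D^\bla_+$ and $D^\bla_-$ correspond to $L(\bla)$ and $\Pi L(\bla)$, and apply Lemma~\ref{LExt}.
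\end{proof}

\begin{Remark}\label{RSym}
By \cite{EK2}, a RoCK block of $\kk\Si_n$ of weight $d$ is Morita equivalent to the algebra $T$ attached to the zigzag algebra with $p-1$ vertices. Its quiver $Q$ is a doubled line without loops. So Theorem~\ref{TExtT} shows that the arrows in the quiver of this block are given by rules (i) and (iii) of Theorem~\ref{TB}, applied to $(p-1)$-multipartitions. For $d<p$ this is due to Chuang and Tan \cite{CT2}. For arbitrary $d$, rule (i) and the conditions on the sizes of the components in rule (iii) are in \cite[\S3]{GKM}.
\end{Remark}

\section{Proof of Theorem~\ref{TC}}\label{SExterior}

Throughout the section $A=\sA_\ell$, $L:=L(\bla)$ and $m:=\nor(\la^{(0)})$. Let $\mathscr C$ be the category of $T$-modules with all composition factors isomorphic to $L$.

\subsection{Strategy}\label{SSStrat}
By Theorem~\ref{TExtT}, the space of $S_d$-bimodule homomorphisms $T^1\to\End_\kk(L)$ has dimension $m$. Fix a basis $\phi_1,\dots,\phi_m$.

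Let $X\in\mathscr C$. As $e_0(\bla,\bla)=0$, we have $X=L\otimes W$ as an $S_d$-module, where $W=\Hom_{S_d}(L,X)$. There are then unique operators $\zeta_1,\dots,\zeta_m$ on $W$ such that each $\eta\in T^1$ acts on $X$ as
\begin{equation}\label{EAction}
\sum_{k=1}^m\phi_k(\eta)\otimes\zeta_k.
\end{equation}
By Lemma~\ref{LGen}, the functor $X\mapsto(W,\zeta_1,\dots,\zeta_m)$ is fully faithful. So it remains to show, for $p>3$, that a tuple occurs if and only if
\begin{equation}\label{EAnti}
\zeta_k\zeta_l+\zeta_l\zeta_k=0\qquad(1\leq k,l\leq m).
\end{equation}

Write $T^1=T^1_u\oplus T^1_a$, where $T^1_u$ is spanned by the basis elements involving $u$, and $T^1_a$ by those involving some $a_{t,s}$. The latter basis elements change the multidegree $(d_s)_{s\in J}$. So $T^1_a$ acts as zero on every object of $\mathscr C$, and is killed by every $\phi_k$.

For $Y\in M_N(\kk)$ put
$$
U_Y:=Yu*1^{\otimes(d-1)}\in T^1_u,\qquad C_Y:=Yu^2*1^{\otimes(d-1)}\in T^2.
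$$
For $g=(g_s)_{s\in J}\in G$ we have
\begin{equation}\label{ERel}
g^{\otimes d}\,U_Y\,(g^{\otimes d})^{-1}=U_{g_0Yg_0^{-1}},\qquad U_YU_{Y'}+U_{Y'}U_Y=C_{YY'+Y'Y}.
\end{equation}
The first relation comes from the bimodule structure described in the proof of Lemma~\ref{LT1}. The second is checked over $\Z$ on matrix units, where the cross terms cancel because $u$ is odd.

In the notation of Lemma~\ref{LGen}, we have $\xi_{q,z}u*1_\al=U_{\xi_{q,z}}(\xi_{z,z}e_0*1_\al)$. Together with (\ref{EFactor}), this shows that
\begin{equation}\label{EUGen}
\text{the elements $U_Y$ generate $T^1_u$ as a right $S_d$-module.}
\end{equation}

By (\ref{ERel}) and Schur's lemma, each $\phi_k(U_Y)$ acts only on the factor $L(\la^{(0)})$ of $L$, and $Y\mapsto\phi_k(U_Y)$ is an equivariant family in the sense of \S\ref{SSFam}. By (\ref{EUGen}), these $m$ families are linearly independent.

\subsection{Necessity of the relations}

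\begin{Proposition}\label{PNec}
If $p>3$ then {\rm(\ref{EAnti})} holds for every $X\in\mathscr C$.
\end{Proposition}

\begin{proof}
As $\ell\geq2$, formulas (\ref{EU2}) and (\ref{EFactor}) give $C_Y\in T^1_aT^1_a$. So $C_Y$ acts on $X$ as zero, and by (\ref{ERel}) so does $U_Y^2$.

Let $v$ be a highest weight vector of $L$. For diagonal $Y$, the operator $\phi_k(U_Y)$ preserves weights, so $\phi_k(U_Y)v=\chi_k(Y)v$ for a linear form $\chi_k$. By Lemma~\ref{LDiag}, the forms $\chi_1,\dots,\chi_m$ are linearly independent. Applying $U_Y^2$ to $v\otimes W$, we find that $(\sum_k\chi_k(Y)\zeta_k)^2=0$. Thus every linear combination of the $\zeta_k$ has square zero, which is equivalent to (\ref{EAnti}).
\end{proof}

\subsection{Construction of modules}
In this subsection $p=3$ is allowed.

\begin{Lemma}\label{LInt}
Let $X$ be a supermodule over the purely even algebra $S_d$. Suppose that we are given odd operators $\sU_Y$ on $X$, depending linearly on $Y\in M_N(\kk)$, such that:
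\begin{enumerate}
\item[{\rm (a)}] $g^{\otimes d}\,\sU_Y\,(g^{\otimes d})^{-1}=\sU_{g_0Yg_0^{-1}}$ for all $g\in G$;
\item[{\rm (b)}] $\sU_Y^2=0$ for all $Y$;
\item[{\rm (c)}] $\sU_{\xi_{1,1}}$ annihilates $1_\al X$ whenever $\al(0,1)=0$.
\end{enumerate}
Then the action of $S_d$ extends to an action of $T$ in which $U_Y$ acts as $\sU_Y$ and $T^1_a$ acts as zero.
\end{Lemma}

\begin{proof}
Let $\bar A$ be the quotient of $A$ by the ideal spanned by $A^2$ and all $a_{t,s}$, and let $\bar T$ be its generalized Schur algebra over $\kk$. The natural homomorphism $T\to\bar T$ kills $T^1_a$, so it suffices to define an action of $\bar T$. The basis (\ref{EBasis}) of $\bar T$ consists of signed orbit sums. Hence $\bar T$ is a subalgebra of $\bar M^{\otimes d}$, where $\bar M:=\kk\otimes_\Z M_N(\bar A)$.

Let $R$ be a supercommutative $\kk$-algebra. An even element of $R\otimes\bar M$ has the form $Z=g+\theta u$, with $g\in M_N(R_\ev)^J$ and $\theta\in M_N(R_\od)$. The map $Z\mapsto Z^{\otimes d}\in R\otimes\bar T$ is multiplicative. Call $Z$ {\em generic} if the entries of $g$ and $\theta$ are independent even and odd variables. For generic $Z$, the coefficients in $Z^{\otimes d}$ of the monomials of degree $d$ are, up to signs, the basis elements of $\bar T$.

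\vspace{1mm}
{\sf Step 1:} {\em an action of the invertible elements.}
Put $\sU_{q,r}:=\sU_{\xi_{q,r}}$ and
$$
\omega(\theta):=\prod_{q,r}(1+\theta_{q,r}\sU_{q,r})\in R\otimes\End_\kk(X).
$$
By (b), the operators $\sU_{q,r}$ anticommute and have square zero. So the factors commute, and $\omega(\theta+\theta')=\omega(\theta)\omega(\theta')$.

If $\theta=\vartheta Y$ with $\vartheta\in R_\od$ and $Y\in M_N(R_\ev)$, then $\omega(\theta)=1+\vartheta\sU_Y$. Every $\theta$ is a sum of such elements, and (a) is an identity of regular functions on $G$. Therefore
$$
g^{\otimes d}\,\omega(\theta)\,(g^{\otimes d})^{-1}=\omega(g_0\theta g_0^{-1})
$$
for all invertible $g$ over $R_\ev$. Since $g+\theta u=g(1+g_0^{-1}\theta u)$, it follows that
$$
\tau(g+\theta u):=g^{\otimes d}\,\omega(g_0^{-1}\theta)
$$
is multiplicative on invertible elements. It is also homogeneous of degree $d$ in $(g,\theta)$.

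\vspace{1mm}
{\sf Step 2:} {\em $\tau$ is polynomial.}
For generic $Z$, the coefficient of a monomial in $\theta$ in a matrix entry of $\tau(Z)$ has the form $P(g)/\det(g_0)^b$, with $P$ a polynomial. Let $\delta_t$ have $0$th component $\operatorname{diag}(t,1,\dots,1)$ and all other components equal to the identity. The elements $h\delta_0h'$ with $h,h'\in G$ are dense in the irreducible hypersurface $\det(g_0)=0$. So it is enough to show that $\tau(h\delta_th'+\theta u)$ has no pole at $t=0$. By multiplicativity we may take $h=h'=1$. Then
$$
\tau(\delta_t+\theta u)=\delta_t^{\otimes d}\,\prod_r(1+t^{-1}\theta_{1,r}\sU_{1,r})\prod_{q>1,\,r}(1+\theta_{q,r}\sU_{q,r}).
$$
Here $\delta_t^{\otimes d}$ acts on $1_\al X$ as $t^{\al(0,1)}$. So we must check that a product of $k$ distinct operators $\sU_{1,r}$ has image in the sum of the weight spaces with $\al(0,1)\geq k$.

By (a), each $\sU_{1,r}$ with $r\neq1$ raises $\al(0,1)$ by one. If $\sU_{1,1}$ occurs in the product, we may apply it first, at the cost of a sign. It preserves weights, so by (c) its image has $\al(0,1)\geq1$. The claim follows.

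\vspace{1mm}
{\sf Step 3:} {\em comparison of coefficients.}
By Step 2, there is a unique even linear map $\pi:\bar T\to\End_\kk(X)$ with $(1\otimes\pi)(Z^{\otimes d})=\tau(Z)$ for generic $Z$. By specialization, this holds for every invertible $Z$. Take two independent generic elements $Z,Z'$, with their determinants inverted. Comparing coefficients in $\tau(ZZ')=\tau(Z)\tau(Z')$ shows that $\pi$ is multiplicative. Taking $Z=g\in G$ shows that $\pi$ extends the given action of $S_d$. Taking $Z=1+\vartheta Yu$, with $\vartheta$ an odd variable, shows that $U_Y$ acts as $\sU_Y$.
\end{proof}

\begin{Proposition}\label{PSuf}
Every tuple $(W,\zeta_1,\dots,\zeta_m)$ satisfying {\rm(\ref{EAnti})} comes from an object of $\mathscr C$.
\end{Proposition}

\begin{proof}
First let $W=\Lambda:=\bigwedge(\kk^m)$, with its usual parity, and let $\zeta_k$ be left multiplication by the $k$th generator. On $X:=L\otimes\Lambda$ put $\sU_Y:=\sum_k\phi_k(U_Y)\otimes\zeta_k$. Condition (a) of Lemma~\ref{LInt} holds by (\ref{ERel}). Condition (b) holds because
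$$
\sU_Y^2=\sum_{k<l}[\phi_k(U_Y),\phi_l(U_Y)]\otimes\zeta_k\zeta_l=0
$$
by Lemma~\ref{LComm}. Condition (c) holds because $U_{\xi_{1,1}}1_\al=0$ in $T$ when $\al(0,1)=0$.

So $X$ becomes a $T$-module. By (\ref{EUGen}), the action of $T^1$ is given by (\ref{EAction}). By Lemma~\ref{LGen}, the action of $T$ then commutes with right multiplication by $\Lambda$. For an arbitrary $\Lambda$-module $W$, the required object is $X\otimes_\Lambda W$.
\end{proof}

In view of \S\ref{SSStrat} and Theorem~\ref{TMor}, Propositions~\ref{PNec} and~\ref{PSuf} prove Theorem~\ref{TC}.

\subsection{A concluding remark}

\begin{Remark}\label{RSL}
Theorem~\ref{TA} cannot be carried over to all blocks by relabelling the irreducible modules. Let $p=3$ and $d=2$. In a RoCK block $B$ there are two irreducible modules, and each has a $1$-dimensional space of self-extensions.

The spin block of $\tS_6$ also has weight $2$, and it is derived equivalent to $B$. Its irreducible modules have dimensions $4$ and $12$. They restrict to $\tA_6\cong SL_2(9)$ as $X_2\oplus X_2'$ and $X_6\oplus X_6'$, where the prime denotes the Frobenius twist. By \cite[Corollary 4.5]{AJL}, these four modules have no self-extensions, $\dim\Ext^1(X_2,X_2')=2$, and $\Ext^1(X_6,X_6')=0$. By Shapiro's lemma, the two self-extension spaces for $\tS_6$ have dimensions $2$ and $0$.
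\end{Remark}

\end{document}
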